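\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}{Definitions}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\O{\mathcal O}\def\N{\mathcal N}\def\Y{\mathcal Y}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}
\def\Spec{\mathrm{Spec}}\def\Hom{\mathrm{Hom}}

\begin{document}
\title{N\'eron models of quaternionic Shimura varieties of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT.} We show that a projective Shimura variety can fail to have a N\'eron model over an absolutely unramified discrete valuation ring. For the Shimura varieties of totally indefinite quaternion algebras we determine the residue characteristics $p$ in which this happens. If $p\ge5$, these varieties have N\'eron models over $\Z_{(p)}$ for every level at $p$, whatever their dimension and however $p$ ramifies in the algebra and in its center. If $p$ is $2$ or $3$, there are counterexamples in every dimension at least $2$.

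\bigskip\noindent{\bf KEY WORDS:} Barsotti--Tate group, Fontaine--Laffaille module, N\'eron model, quaternion algebra, and Shimura variety

\bigskip\noindent{\bf MSC 2020:} 11G18, 14F30, 14G35, 14L05, 20E18

\section{Introduction}

Let $p$ be a prime. Let $X$ be a smooth, projective $\Q$-scheme. A {\it N\'eron model} of $X$ over $\Z_{(p)}$ is a smooth, separated $\Z_{(p)}$-scheme $\N$ of finite type with generic fibre $X$ such that, for all smooth $\Z_{(p)}$-schemes $Z$, restriction gives a bijection $\Hom(Z,\N)\to\Hom(Z_\Q,X)$ (cf. [2, Sect. 1.2]). The special fibre of $\N$ may be empty. The definition over other Dedekind rings is the same.

\subsection{The existence problem}
N\'eron models are known to exist for the following three classes of varieties.

\medskip\noindent{\bf (i)} {\it Abelian varieties} (N\'eron, see [2]).

\smallskip\noindent{\bf (ii)} {\it Curves of positive genus} (Liu and Tong, [7, Thm. 1.1]).

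\smallskip\noindent{\bf (iii)} {\it Projective Shimura varieties of Hodge type, at unramified primes of the reflex field, provided the level away from $p$ is small and the level at $p$ is the stabilizer of a self-dual lattice in a Siegel embedding} (Vasiu, [14]).

\medskip
In dimension $1$, the hypothesis of (iii) on the level at $p$ is superfluous by (ii). We study whether it is superfluous in higher dimension: {\it does a projective Shimura variety of Hodge type have a N\'eron model over an unramified base for every level at $p$?} Such a variety is a finite \'etale cover of one in the class (iii), but the cover is in general wildly ramified along the special fibre.

\subsection{Notation}
Let $F$ be a totally real field of degree $n$. Let $B$ be a quaternion division algebra over $F$ that is split at all real places, and let $O_B$ be a maximal order of $B$. We write $x\mapsto\bar x$ for the main involution and $\nu(x):=x\bar x$ for the reduced norm. Let $G$ be the reductive group over $\Q$ of those $g\in B^\times$ for which $\nu(g)\in\mathbb G_m$. Its action on $V:=B$ by left multiplication preserves an alternating form $\psi$ up to the factor $\nu$. This gives the usual Shimura datum of PEL type, with reflex field $\Q$.

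Let $N\ge3$ be prime to $p$. We fix a compact, open subgroup $U$ of $G(\mathbb A_f^{(p)})$ whose elements are congruent to $1$ modulo $NO_B$. For a compact, open subgroup $H$ of $G(\Q_p)$, let $X_H$ be the Shimura variety of level $H\times U$. It is a smooth, projective $\Q$-scheme of dimension $n$.

Let $W$ be the ring of Witt vectors of $\overline\F_p$ and let $K:=W[\frac1p]$.

\subsection{Results}

\begin{theorem}[Main Theorem]\label{T1}
Let $p\ge5$. For every compact, open subgroup $H$ of $G(\Q_p)$, the variety $X_H$ has a quasi-projective N\'eron model over $\Z_{(p)}$.
\end{theorem}

\begin{corollary}\label{C1}
Let $C=\prod_\ell C_\ell$ be a compact, open subgroup of $G(\mathbb A_f)$ contained in the principal congruence subgroup of level $3$ or $4$. Then the Shimura variety of level $C$ has a N\'eron model over $\Z[\frac16]$.
\end{corollary}

\begin{theorem}\label{T2}
Let $p\in\{2,3\}$. Assume that $p$ is unramified in $F$, that $B$ is split above $p$, and that at least two primes of $F$ above $p$ have residue field $\F_p$. Then a hyperspecial subgroup of $G(\Q_p)$ has a subgroup $H$ of index $p$ such that $X_H$ has no N\'eron model over $\Z_{(p)}$ or over $W$. This remains true if N\'eron models are only required to be locally of finite type.
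\end{theorem}

\begin{remark}
{\bf (a)} The hypotheses of Theorem \ref{T2} can be met for each $n\ge2$. Thus the question of Subsection 1.1 has a negative answer, and the bound $p\ge5$ of Theorem \ref{T1} is optimal in every dimension $n\ge2$.

\smallskip{\bf (b)} For other Shimura data of Hodge type and $p\ge5$ we do not decide the question. Our proof uses the classification of finite subgroups of $\GL_2(\overline\F_p)$.
\end{remark}

\subsection{On contents and proofs}
Section 2 records that unit groups of orders of $B\otimes\Q_p$ define levels of the class (iii). It also attaches to $H$ a normal subgroup $H^+$ of index prime to $p$ that contains the Galois images at all $K$-points of $X_H$. The key fact is Theorem \ref{T4}: the group $H^+$ differs from the level defined by the order that it spans only by an abelian quotient. There is one exception, which involves the octahedral group and $p=5$.

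Section 3 shows that the resulting abelian cover is \'etale at all $W$-points. Section 4 passes from $H^+$ to $H$ by a tame quotient, treats the octahedral case, and proves Theorem \ref{T1} and Corollary \ref{C1}. Section 5 proves Theorem \ref{T2}. The cover used there splits along $n$ formal arcs with independent tangents through one point, but not on the formal neighborhood of that point.

Appendix A proves Theorem \ref{T4}. It uses only Definitions \ref{D1} and Lemma \ref{L1}.

\subsection{On literature}
That smooth, projective integral models of Shimura varieties of Hodge type are N\'eron models is due to Vasiu [13] and, for ramification index at most $p-1$, to Vasiu and Zink [15, Thm. 31]. The closest earlier result is the Basic Theorem of [14], which we use in the form of Theorem \ref{T3}. It does not apply to general $H$: by Theorem \ref{T2} its conclusion can fail. For $n=1$, Theorem \ref{T1} is contained in [7].

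Theorem \ref{T4} is akin to the structure theorems for subgroups of $\SL_2$ over $p$-adic rings of Pink [9], Manoharmayum [8], and Bella\"\i che [1]; we give a direct proof. The use of tame inertia together with Dickson's classification and Goursat's lemma goes back to Serre [11]. The other inputs are the theorems of Raynaud [10] on finite flat group schemes and of Faltings [4] on relative Fontaine--Laffaille modules.

\section{Preliminaries}

\subsection{Conventions and standard facts}
We use the following facts, in which $Z$ is a smooth $\Z_{(p)}$-scheme.

\medskip\noindent{\bf (i)} Each closed point of the special fibre of $Z$ is the reduction of a $W$-point. Hence a morphism $Z\to Y$ factors through every open subscheme of $Y$ that contains $Y_\Q$ and all $W$-points. In particular, if $X(K)=\emptyset$, then $X$ is its own N\'eron model.

\smallskip\noindent{\bf (ii)} Let $Y'\to Y$ be finite and let $Z\to Y$ be a morphism. As $Z$ is normal, each lift $Z_\Q\to Y'$ extends uniquely to $Z$.

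\smallskip\noindent{\bf (iii)} By a limit argument, the mapping property of a N\'eron model also holds for filtered colimits of smooth algebras, such as $W$ and $W[[u]]$. The base change to $W$ of a N\'eron model over $\Z_{(p)}$ is a N\'eron model (cf. [2, Sect. 3.6] and [7, Prop. 2.4]).

\medskip
Let $D:=B\otimes\Q_p$. The projective limit $X_\infty$ of the $X_H$ is a pro-\'etale $H$-torsor over $X_H$, so continuous $H$-modules define local systems on $X_H$. The module $D=V\otimes\Q_p$ gives the rational Tate module of an abelian scheme up to isogeny, and $\nu$ gives the cyclotomic character. Let $\mathcal L$ be the determinant of the Hodge bundle of this abelian scheme. A model of $X_H$ is called {\it polarized} if it has an ample invertible sheaf that extends a positive power of $\mathcal L$.

\subsection{Levels defined by orders}
For an open $\Z_p$-order $\O$ of $D$, let $H_\O:=\O^\times\cap G(\Q_p)$.

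\begin{theorem}[Vasiu]\label{T3}
The variety $X_{H_\O}$ has a polarized N\'eron model $\N_\O$ over $\Z_{(p)}$. This model carries a principally polarized abelian scheme $\mathcal A$ whose $p$-adic Tate module has the local system $\O$ as a direct summand.
\end{theorem}

\begin{proof}
We use the following result, [14, Basic Theorem and Subsect. 3.3]. Embed a projective Shimura variety in a Siegel one with self-dual lattice $L$. Assume that its level at $p$ is the stabilizer of $L\otimes\Z_p$ and that its level away from $p$ acts trivially on $L/NL$. Then, at an unramified prime of the reflex field above $p$, the normalization of the Siegel moduli scheme in the Shimura variety is smooth at all $W$-points, and its smooth locus is a N\'eron model.

Zarhin's trick provides $L$. Let $\Lambda\subset V$ be the lattice that equals $\O$ at $p$ and $O_B$ elsewhere. Scale $\psi$ so that $\Lambda\subset\Lambda^\vee$, and take $m\ge1$ with $m\Lambda^\vee\subset\Lambda$. By the four squares theorem there is $a\in M_4(\Z)$ with $a^ta=m-1$. Then
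$$L:=\{(x,y)\in(\Lambda^\vee)^4\oplus(\Lambda^\vee)^4\mid y-ax\in\Lambda^4\}$$
is self-dual in $V^8$. A $G$-equivariant automorphism of $V^8$ takes it to $(\Lambda^\vee)^4\oplus\Lambda^4$. Hence its stabilizer in $G(\Q_p)$ is $H_\O$, and $U$ acts trivially on $L/NL$. The resulting model is quasi-finite over the Siegel moduli scheme. Therefore the determinant of its Hodge bundle, which extends $\mathcal L^8$, is ample.
\end{proof}

\subsection{Tame inertia}
From now on we assume that $p\ge5$, except in Section 5. Fix a topological generator $\theta$ of a complement to the wild inertia subgroup of $\mathrm{Gal}(\overline K/K)$. For $f\ge1$, let $\zeta_f$ be the Teichm\"uller lift of the value at $\theta$ of the fundamental character of level $f$. It has order $p^f-1$, and $\zeta_f=\zeta_{fm}^{(p^{fm}-1)/(p^f-1)}$. The cyclotomic character takes the value $\omega:=\zeta_1$ at $\theta$. Let
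$$\mathcal R:=\Big\{\zeta_f^{\,a_0+a_1p+\cdots+a_{f-1}p^{f-1}}\;\Big|\;f\ge1,\ a_i\in\{0,1\}\Big\}.$$

\begin{lemma}\label{L1}
{\bf (a)} The set $\mathcal R$ is stable under $\lambda\mapsto\lambda^p$ and $\lambda\mapsto\omega/\lambda$.

\smallskip{\bf (b)} The map $\lambda\mapsto\lambda^2$ is injective on $\mathcal R$.

\smallskip{\bf (c)} For $\lambda\in\mathcal R$, the order of $\lambda^2/\omega$ is at least $p-1$. Equality implies that $\lambda\in\{1,\omega\}$.
\end{lemma}

\begin{proof}
The two maps of (a) shift the digits $a_i$ and replace them by $1-a_i$, respectively. If $d_i\in\{0,\pm1\}$ are not all zero, then
$$0<\Big|\sum_{i=0}^{f-1}d_ip^i\Big|\le\frac{p^f-1}{p-1},$$
with equality only if all $d_i$ are equal. Thus $\zeta_f^{\sum d_ip^i}$ has order at least $p-1>2$, and order $p-1$ only if all $d_i$ are equal. Both $\lambda^2/\omega$ and the quotient of two distinct elements of $\mathcal R$ have this form. This gives (b) and (c).
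\end{proof}

\begin{definitions}\label{D1}
Here $D$ may be any quaternion algebra over a finite product $E$ of finite extensions of $\Q_p$. Each $\Q_p$-homomorphism $\sigma:E\to\overline\Q_p$ defines a representation $\rho_\sigma:D\to M_2(\overline\Q_p)$. For a compact subgroup $\Gamma$ of $D^\times$, let $\bar\rho_\sigma:\Gamma\to\GL_2(\overline\F_p)$ be its semisimplified reduction.

\smallskip{\bf (a)} An element $t\in D^\times$ is {\it admissible} if it has finite order, $\nu(t)=\omega$, and the eigenvalues of all $\rho_\sigma(t)$ lie in $\mathcal R$.

\smallskip{\bf (b)} A compact subgroup $\Gamma$ of $D^\times$ with $\nu(\Gamma)\subset\Z_p^\times$ is {\it inertial} if it is topologically generated by pro-$p$ subgroups and by a non-empty set of admissible elements.

\smallskip{\bf (c)} The group $\Gamma$ is {\it octahedral at $\sigma$} if the image of $\bar\rho_\sigma(\Gamma)$ in $\mathrm{PGL}_2(\overline\F_p)$ is isomorphic to $S_4$. It is {\it octahedral} if this holds for some $\sigma$.
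\end{definitions}

Let $H^+$ be the subgroup of $H$ generated by all its pro-$p$ subgroups and all its admissible elements. It is open, normal, and of index prime to $p$.

\begin{lemma}\label{L2}
Let $x\in X_H(K)$, and let $\rho_x:\mathrm{Gal}(\overline K/K)\to H$ be defined by a geometric point of $X_\infty$ above $x$. Then $\rho_x(\theta)$ is admissible. Hence $H^+$ is inertial and contains the image of $\rho_x$.
\end{lemma}

\begin{proof}
The group $H$ lies in some $H_\O$, so by Theorem \ref{T3} the abelian variety at $x$ has good reduction over $W$. By [10, Cor. 3.4.4], the tame characters of its $p$-torsion are products of fundamental characters with exponents $0$ and $1$. The element $\rho_x(\theta)$ has finite order prime to $p$, so its eigenvalues lie in $\mathcal R$. Its reduced norm is $\omega$. Finally, the image of $\rho_x$ is generated by $\rho_x(\theta)$ and a pro-$p$ group.
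\end{proof}

\begin{theorem}[Key Theorem]\label{T4}
Let $\Gamma$ be an inertial group. If $p=5$, assume that it is not octahedral. Let $\O$ be the $\Z_p$-span of $\Gamma$ and let $J$ be the two-sided ideal of $\O$ generated by the elements $xy-yx$. Then the closed commutator subgroup of $\Gamma$ is
$$S:=\{g\in1+J\mid\nu(g)=1\}.$$
\end{theorem}

\section{Crystalline applications}

Let $Z$ be a smooth $W$-scheme. Let $x\in Z(W)$ have reduction $z$, and let $\widehat O_z$ be the completed local ring of $Z$ at $z$.

\begin{lemma}\label{L3}
Let $\pi:\mathcal B\to Z$ be an abelian scheme, and let $\mathbb L$ be a local system on $Z_K$ that is a subquotient of $R^2\pi_*(\Z/p^m)(1)$. If $\mathbb L$ is trivial at $x_K$, then it is trivial on $\Spec(\widehat O_z[\frac1p])$.
\end{lemma}

\begin{proof}
Let $R$ be the $p$-adic completion of the ring of a small affine neighborhood of $z$. We recall the results [4, Thms. 2.1, 2.6, and 6.2]. Consider torsion Fontaine--Laffaille modules with connection over $R$ whose filtration jumps lie in a fixed interval of length at most $p-2$. They embed fully faithfully in the local systems on $\Spec(R[\frac1p])$, compatibly with restriction to $W$-points. The essential image is stable under subquotients. It contains the relative cohomology of smooth, proper schemes in degrees at most $p-2$.

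As $p\ge5$, the system $\mathbb L$ comes from a module $M$ with jumps in $\{-1,0,1\}$. Over $W$, trivial Galois modules come from modules whose only jump is $0$. By full faithfulness, $x^*M$ is such a module. By Nakayama's lemma, $\mathrm{gr}^{\pm1}M$ vanishes near $z$. Thus $M$ is a unit root crystal near $z$, and $\mathbb L$ extends there to an \'etale local system. It is therefore trivial over the strictly henselian ring $\widehat O_z$.
\end{proof}

\begin{proposition}\label{P1}
Let $\Gamma$ be an open, inertial subgroup of $G(\Q_p)$, not octahedral if $p=5$. Then $X_\Gamma$ has a polarized N\'eron model over $\Z_{(p)}$.
\end{proposition}

\begin{proof}
Let $\O$, $J$, and $S$ be as in Theorem \ref{T4}. As $\Gamma$ is open, both $\O$ and $J$ are open in $D$. Hence $A:=\O/J$ is a finite commutative ring. We have $\Gamma\subset H_\O$. Let $\mathcal Q$ be the normalization of $\N_\O$ in $X_\Gamma$, and let $\N_\Gamma$ be the \'etale locus of the finite morphism $\mathcal Q\to\N_\O$. It is a smooth, polarized model of $X_\Gamma$. By Theorem \ref{T3} and the facts (i) and (ii) of Subsection 2.1, it suffices to show that each $W$-point of $\mathcal Q$ lies in $\N_\Gamma$.

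Let $x\in\N_\O(W)$ be the image of such a point, and let $z$ be its reduction on $Z:=\N_{\O,W}$. Choose a geometric point of $X_\infty$ above the given point of $\mathcal Q$. It defines a monodromy representation
$$\rho:\Pi:=\pi_1(\Spec(\widehat O_z[\tfrac1p]))\to H_\O.$$
Let $\rho_0$ be the composite of $\Pi\to\mathrm{Gal}(\overline K/K)$, of the section defined by $x$, and of $\rho$. Its image lies in $\Gamma$, as $x_K$ lifts to $X_\Gamma$. We have $\nu\circ\rho=\nu\circ\rho_0$, both being the cyclotomic character.

Let $\mathbb M$ be the local system on $Z_K$ defined by the $H_\O$-module $A$. Let $\mathbb M_0$ be the pullback of $x_K^*\mathbb M$ to $Z_K$. If $p^mA=0$, then $\mathbb L:=\Hom_A(\mathbb M_0,\mathbb M)$ is a subquotient of $\Hom(\mathcal A_x[p^m],\mathcal A[p^m])$. By the K\"unneth formula and the principal polarization, the latter is a direct summand of $R^2\pi_*(\Z/p^m)(1)$ for $\mathcal B:=\mathcal A_x\times_W\mathcal A$.

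As $A$ is commutative, $\Pi$ acts on $\mathbb L$ through the character $\gamma\mapsto\rho(\gamma)\rho_0(\gamma)^{-1}\bmod J$. This character is trivial at $x_K$, hence trivial by Lemma \ref{L3}. So $\rho(\gamma)\rho_0(\gamma)^{-1}\in S$ for all $\gamma\in\Pi$. By Theorem \ref{T4} we get $\rho(\Pi)\subset\Gamma$.

Thus, in the pullback of $X_\Gamma$ to $\Spec(\widehat O_z[\frac1p])$, the connected component through our point has degree $1$. As $\N_\O$ is excellent, normalization commutes with passage to $\widehat O_z$. Hence $\mathcal Q\to\N_\O$ is \'etale at the reduction of our point.
\end{proof}

\section{Proof of the Main Theorem}

By the fact (i) of Subsection 2.1 we may assume that $X_H(K)\neq\emptyset$. Then $H^+$ is inertial, cf. Lemma \ref{L2}.

\subsection{Tame quotients}

\begin{proposition}\label{P2}
If $p\ge7$, or if $H^+$ is not octahedral, then $X_H$ has a polarized N\'eron model over $\Z_{(p)}$.
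\end{proposition}

\begin{proof}
Let $\N^+$ be the N\'eron model of $X_{H^+}$ given by Proposition \ref{P1}. The group $Q:=H/H^+$ acts freely on $X_{H^+}$, and the action extends to $\N^+$ by the mapping property. As $p$ does not divide the order of $Q$, the fixed scheme of each non-trivial element of $Q$ is smooth over $\Z_{(p)}$ (cf. [3, Prop. 3.4]). Its generic fibre is empty, so it is empty. Thus $\N:=\N^+/Q$ is smooth and $\N^+\to\N$ is an \'etale $Q$-torsor. Taking norms, we see that $\N$ is polarized.

Let $Z$ be smooth over $\Z_{(p)}$ and let $Z_\Q\to X_H$ be a morphism. Let $Z'$ be the normalization of $Z$ in the pullback of $X_{H^+}$. The completed local ring of $Z_W$ at a closed point of the special fibre has the form $R=W[[u_1,\ldots,u_d]]$. By Abhyankar's lemma, every $Q$-torsor over $\Spec(R[\frac1p])$ is pulled back from $\Spec(K)$. By Lemma \ref{L2}, our torsor is trivial at the $K$-point $u_1=\cdots=u_d=0$. So it is trivial over $R[\frac1p]$.

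Therefore $Z'\to Z$ is an \'etale $Q$-torsor and $Z'$ is smooth. The morphism $Z'_\Q\to X_{H^+}$ extends to a $Q$-equivariant morphism $Z'\to\N^+$. This descends to the required morphism $Z\to\N$.
\end{proof}

\subsection{The octahedral case}
Let $p=5$. Let $\Sigma$ be the set of primes $\mathfrak p$ of $F$ defined by those $\sigma$ at which $H^+$ is octahedral. We reduce to Proposition \ref{P2} by passing to an \'etale neighborhood of the $W$-points.

\subsubsection{An auxiliary cover}
Choose a maximal order $\O$ of $D$ with $H\subset H_\O$. Let $\mathfrak p\in\Sigma$. The residual representation at $\mathfrak p$ is irreducible, so $B$ is split at $\mathfrak p$ and $\O_{\mathfrak p}=\mathrm{End}(\Lambda_{\mathfrak p})$ for an $O_{F,\mathfrak p}$-lattice $\Lambda_{\mathfrak p}$ of rank $2$. Let
$$P:=\prod_{\mathfrak p\in\Sigma}\mathbb P(\Lambda_{\mathfrak p}/\mathfrak p\Lambda_{\mathfrak p}).$$
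Let $\widetilde X\to X_H$ be the finite \'etale cover defined by the $H$-set $P$. It is a disjoint union of varieties $X_{H_y}$, where $H_y$ is the stabilizer of $y\in P$.

No group $H_y^+$ is octahedral. At the primes of $\Sigma$ its residual representation is reducible. At another prime, Lemma \ref{L4} shows that $\bar\rho_\sigma(H^+)$ is either reducible or contains some $\SL_2(\F_q)$. In the first case $\bar\rho_\sigma(H_y^+)$ is reducible too. In the second case it contains $\SL_2(\F_q)$, because the pro-$p$ subgroups of $H$ act trivially on $P$ and thus lie in $H_y^+$. Hence $\widetilde X$ has a polarized N\'eron model $\widetilde\N$, by Proposition \ref{P2} for the $X_{H_y}$ with $K$-points and trivially for the others.

\subsubsection{Subgroups of multiplicative type}
By Tate's theorem [12, Thm. 4], endomorphisms of the Tate module of $\mathcal A$ extend to $\mathcal A[p^\infty]$. So $\Lambda_{\mathfrak p}$ is the Tate module of a Barsotti--Tate group $\mathcal H_{\mathfrak p}$ over $\N_\O$ with an action of $O_{F,\mathfrak p}$. Its dimension is half its height.

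Let $\mathcal P\to\N_\O$ classify families $(C_{\mathfrak p})_{\mathfrak p\in\Sigma}$, where $C_{\mathfrak p}\subset\mathcal H_{\mathfrak p}[\mathfrak p]$ is an $O_F$-stable, locally free subgroup of multiplicative type and of order $\#(O_F/\mathfrak p)$. This morphism is quasi-projective, and it is \'etale by the rigidity of groups of multiplicative type. Its generic fibre is the cover defined by $P$. In characteristic $p$ its geometric fibres have at most one point, as the multiplicative part of $\mathcal H_{\mathfrak p}[\mathfrak p]$ has order at most $\#(O_F/\mathfrak p)$. So its special fibre is an open embedding.

Let $\Y$ be the normalization of $\N_\O$ in $X_H$, and let $\widetilde\Y:=\Y\times_{\N_\O}\mathcal P$. Then $\widetilde\Y_\Q=\widetilde X$. Let $\Y^\circ$ be the image of the \'etale morphism $\widetilde\Y\to\Y$.

The open subscheme $\Y^\circ$ contains every $W$-point $x$ of $\Y$. Indeed, at $\mathfrak p\in\Sigma$ the element $\rho_x(\theta)$ of $H^+$ has projective order at most $4$. By Lemma \ref{L1} (c), its eigenvalues there are $1$ and $\omega$. By [10, Thm. 3.3.3], the composition factors of $x^*\mathcal H_{\mathfrak p}[\mathfrak p]$ are then $\Z/p$ and $\mu_p$, in equal numbers. Its identity component is the required $C_{\mathfrak p}$.

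\subsubsection{Descent}
Let $\Y^\sharp$ be the normalization of $\Y$ in $\widetilde X$. By Zariski's main theorem, $\widetilde\Y$ is open in $\Y^\sharp$. The model $\widetilde\N$ maps to $\N_\O$, hence to $\Y^\sharp$. Let $\widetilde\N^\circ$ be the inverse image of $\widetilde\Y$.

We descend $\widetilde\N^\circ$ along the \'etale cover $\widetilde\Y\to\Y^\circ$. The scheme $\widetilde\Y\times_\Y\widetilde\Y$ is the disjoint union of the diagonal and of a $\Q$-scheme. Over $\Q$, the morphism $\widetilde\N^\circ\to\widetilde\Y$ is an isomorphism and the ample sheaf is pulled back from $X_H$. This gives a descent datum on $\widetilde\N^\circ$ together with its ample sheaf, which is effective by [2, Sect. 6.1, Thm. 7]. We get a smooth, quasi-projective model $\N\to\Y^\circ$ of $X_H$.

Let $Z$ be smooth over $\Z_{(p)}$. A morphism $Z_\Q\to X_H$ extends to $Z\to\Y^\circ$, by the facts (i) and (ii) of Subsection 2.1. The scheme $Z\times_\Y\widetilde\Y$ is smooth, so it maps to $\widetilde\N$. This map lies over $\Y^\sharp$ and therefore factors through $\widetilde\N^\circ$. It descends to a morphism $Z\to\N$. Thus $\N$ is the N\'eron model of $X_H$, and Theorem \ref{T1} is proved.\hfill$\square$

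\subsection{Proof of Corollary \ref{C1}}
For a suitable multiple $m$ of $6$, the PEL moduli problem gives a smooth, projective model over $\Z[\frac1m]$ that is finite over a Siegel moduli scheme (cf. [6, Sect. 5]). It is a N\'eron model by [15, Thm. 31]. Theorem \ref{T1} gives N\'eron models at the finitely many primes $p\ge5$ that divide $m$. These models glue, cf. [2, Sect. 1.4, Prop. 1].\hfill$\square$

\section{Proof of Theorem \ref{T2}}

Let $p\in\{2,3\}$, and let $\mathfrak p_1\ne\mathfrak p_2$ be primes of $F$ with residue field $\F_p$. Let $\O:=O_B\otimes\Z_p$. The group $H_\O$ is hyperspecial. For $g\in H_\O$, let $g_1,g_2\in\GL_2(\Z_p)$ be its components at $\mathfrak p_1,\mathfrak p_2$. They have the same determinant.

\subsection{The level}
We define a surjection $\epsilon$ from $\GL_2(\Z_p)$ to the symmetric group $S_p$. For $p=2$ it is the sign of the action on $\mathbb P^1(\F_2)$. For $p=3$ it is the action on the three partitions of $\mathbb P^1(\F_3)$ into two pairs; then the sign of $\epsilon(g)$ is $\det(g)\bmod3$. In both cases
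$$H:=\{g\in H_\O\mid\epsilon(g_1)=\epsilon(g_2)\}$$
has index $p$ in $H_\O$.

\subsection{A local equation}
Let $\mathcal M:=\N_{\O,W}$. It is the smooth, projective PEL moduli scheme of [6, Sect. 5], as the latter is normal and finite over the Siegel moduli scheme. By Morita equivalence, $\mathfrak p_1$ and $\mathfrak p_2$ give Barsotti--Tate groups $\mathcal H_1$ and $\mathcal H_2$ over $\mathcal M$ of height $2$ and dimension $1$.

There is a point $z\in\mathcal M(\overline\F_p)$ at which both are supersingular. To see this, take a CM quadratic extension of $F$ in which $\mathfrak p_1$ and $\mathfrak p_2$ are inert and in which no prime ramified in $B$ splits. It embeds in $B$ and defines a special point, whose reduction we take as $z$.

Consider the following elliptic curve $E(s)$ over $W[[s]]$, with discriminant $\Delta(s)$:
$$\begin{array}{lll}
p=2:\quad & Y^2+sXY+Y=X^3, & \quad\Delta(s)=s^3-27,\\[3pt]
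p=3:\quad & Y^2=X(X-1)(X-\frac{1+s}2), & \quad\Delta(s)=(1-s^2)^2.
\end{array}$$
It is a universal deformation of its supersingular fibre over $\overline\F_p$. By the Serre--Tate theorem we can write $\widehat O_z=W[[s_1,\ldots,s_n]]$ with $\mathcal H_i=E(s_i)[p^\infty]$ for $i=1,2$. The reduced norms of automorphisms of a supersingular Barsotti--Tate group of height $2$ fill out $\Z_p^\times$. So we can choose these identifications such that points of $X_\infty$ give bases $\eta_i$ of $E(s_i)[p]$ with equal Weil pairings.

We claim that the pullback of $X_H$ to $\Spec(\widehat O_z[\frac1p])$ is the cover
$$y^p=\Delta(s_1)/\Delta(s_2).\leqno(1)$$
A basis $\eta$ of the $p$-torsion of an elliptic curve in Weierstrass form determines an ordering $r_1(\eta),\ldots,r_p(\eta)$ of the $p$-th roots of the discriminant. A change of basis $g$ permutes them through $\epsilon(g)$ (cf. [11, Subsect. 5.3]). The ratios $r_j(\eta)/r_1(\eta)$ are roots of unity. They depend only on the Weil pairing of $\eta$, as the modular curve of level $p$ with a given Weil pairing is connected. Hence $y:=r_j(\eta_1)/r_j(\eta_2)$ does not depend on $j$. Its stabilizer in $H_\O$ is exactly $H$, and the claim follows.

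\subsection{End of the proof}
Let $\zeta:=-1$ if $p=3$, and let $\zeta\in W$ be a primitive cube root of unity if $p=2$. Then $\Delta(\zeta s)=\Delta(s)$ and $\zeta\not\equiv1\bmod p$. Consider the $n$ morphisms $\Spec(W[[u]])\to\mathcal M$ given in the coordinates $s_i$ by
$$(u,u,0,\ldots,0),\qquad(u,\zeta u,0,\ldots,0),$$
and by the coordinate axes of $s_3,\ldots,s_n$. Their tangent vectors at $z$ form a basis of the tangent space of the special fibre. By (1), setting $y=1$ lifts their generic fibres to $X_H$. All these lifts have the same $K$-point at $u=0$.

Suppose that $X_{H,K}$ has a N\'eron model $\N$ over $W$, locally of finite type. By the fact (iii) of Subsection 2.1, the $n$ lifts extend to morphisms $\Spec(W[[u]])\to\N$. As $\N$ is separated, they map the closed point to one point $z'$.

As $\mathcal M$ is a N\'eron model, there is a morphism $\N\to\mathcal M$. It takes $z'$ to $z$, and the $n$ arcs show that its tangent map at $z'$ is onto. Both schemes are smooth of relative dimension $n$, so this morphism is \'etale at $z'$. Therefore the cover (1) has a section. As $\widehat O_z$ is normal, $\Delta(s_1)/\Delta(s_2)$ is a $p$-th power in $\widehat O_z$. This is false, since its derivative with respect to $s_1$ is non-zero modulo $p$.

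So there is no N\'eron model over $W$. By [7, Prop. 2.4] there is none over $\Z_{(p)}$.\hfill$\square$

\bigskip\noindent{\large\bf APPENDIX}
\appendix
\section{On compact groups of quaternions}

Let $p\ge5$, let $D$ and $E$ be as in Definitions \ref{D1}, and let $\Gamma\subset D^\times$ be inertial. Let $\O$, $J$, and $S$ be as in Theorem \ref{T4}, and let $\Gamma'$ be the closed commutator subgroup of $\Gamma$. Clearly $\Gamma'\subset S$. The ring $\O$ is a finitely generated $\Z_p$-module. It is stable under the main involution, as $\bar g=\nu(g)g^{-1}$ for $g\in\Gamma$. Hence $R:=\O\cap E$ is the $\Z_p$-span of the reduced traces of the elements of $\Gamma$.

\subsection{Residual images}
For a power $q$ of $p$, let $G(q):=\{g\in\GL_2(\F_q)\mid\det(g)\in\F_p^\times\}$.

\begin{lemma}\label{L4}
For each $\sigma$, one of the following holds: $\bar\rho_\sigma$ is reducible, or $\bar\rho_\sigma(\Gamma)$ is conjugate to some $G(q)$, or $p=5$ and $\Gamma$ is octahedral at $\sigma$.
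\end{lemma}

\begin{proof}
Let $\bar\rho_\sigma$ be irreducible. We use Dickson's classification (cf. [5, Ch. II, Sect. 8]).

Assume first that the projective image has order prime to $p$. Then it is dihedral, $A_4$, $S_4$, or $A_5$. By Lemma \ref{L1} (c), it is generated by elements of order at least $p-1$. This excludes the dihedral groups and $A_4$. It also excludes $A_5$, which would require $p\ge7$, and it excludes $S_4$ unless $p=5$.

Otherwise, after a conjugation, we have $\SL_2(\F_q)\subset\bar\rho_\sigma(\Gamma)\subset\overline\F_p^\times\GL_2(\F_q)$ for some $q$. The pro-$p$ subgroups map to $\SL_2(\F_q)$. Let $t$ be admissible, with eigenvalues $\lambda$ and $\omega/\lambda$ at $\sigma$. Their ratio $\alpha$ satisfies $\alpha^q=\alpha^{\pm1}$. By Lemma \ref{L1} (a) and (b) we get $\lambda^q\in\{\lambda,\omega/\lambda\}$. So the trace of $\bar\rho_\sigma(t)$ lies in $\F_q$. It is non-zero as $\alpha\ne-1$, and therefore $\bar\rho_\sigma(t)\in\GL_2(\F_q)$. As $\omega$ generates $\F_p^\times$, the image is $G(q)$.
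\end{proof}

\subsection{The residually reducible case}

\begin{lemma}\label{L5}
If all $\bar\rho_\sigma$ are reducible, then $\Gamma'=S$.
\end{lemma}

\begin{proof}
The ideal $J$ kills the constituents of all $\bar\rho_\sigma$. So it is topologically nilpotent and $S$ is a pro-$p$ group.

Fix an admissible $t\in\Gamma$. By Lemma \ref{L1} (c), $\delta:=t-\bar t$ is a unit of $\O$. As $\delta^2\in E$, we have $\O=A\oplus M$, where $A$ commutes and $M$ anticommutes with $\delta$. The ring $A$ is commutative. For $a\in A$ and $x\in M$ we have $xa=\bar ax$ and $\bar x=-x$. From $\delta x-x\delta=2\delta x$ we get $J=M\oplus M^2$. Hence
$$J^m=M^m\oplus M^{m+1}\quad\text{and}\quad J^m/J^{m+1}=M^m/M^{m+2}.$$

{\bf Step 1.} We show that the abelianization of $S$ is $J/J^2$. Call $y$ {\it pure} if $\bar y=-y$. Let $S_m:=S\cap(1+J^m)$. The map $g\mapsto g-1$ embeds $S_m/S_{m+1}$ in the pure part of $M^m/M^{m+2}$. It is onto this part: if $y\in M^m$ is pure, then $s(y):=\sqrt{1+y^2}+y$ lies in $S_m$.

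Let $m\ge2$, let $x\in M$, and let $y\in M^{m-1}$ be pure. The commutator of $s(x)$ and $s(y)$ has class $xy-yx$ in $S_m/S_{m+1}$. We check that these classes generate $S_m/S_{m+1}$. If $m$ is even, all elements of $M^{m-1}$ are pure and $xy-yx=xy-\overline{xy}$; such elements span the pure part of $M^m$. If $m$ is odd, then $xy-yx=2xy$. These elements span $M^m$, because for $z=\bar z\in M^{m-1}$ we have $xz=(x\delta^{-1})(\delta z)$ with $\delta z$ pure. Thus $S_2$ is the closed commutator subgroup of $S$, and $S/S_2=J/J^2=M/M^3$.

\smallskip{\bf Step 2.} Let $I$ be the image of $\Gamma'$ in $J/J^2$. As $S$ is a pro-$p$ group, it suffices to show that $I=J/J^2$.

Conjugation by $g\in\Gamma$ acts on $J/J^2$ as left multiplication by $g^2/\nu(g)$. So the $\Z_p$-module $I$ is stable under left multiplication by $g^2$. If $g$ lies in a pro-$p$ subgroup, then it is a limit of powers of $g^2$. If $g$ is admissible, then $\Z_p[g^2]\subset\Z_p[g]$ are \'etale $\Z_p$-algebras of the same rank by Lemma \ref{L1} (b), so they are equal. Hence $I$ is stable under left multiplication by a set of topological generators of $\Gamma$. It is therefore a left $\O$-submodule.

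Let $g=a+x\in\Gamma$, with $a\in A$ and $x\in M$. We have
$$tgt^{-1}g^{-1}=1+\delta\bar t^{-1}xg^{-1}\equiv1+\delta\bar t^{-1}\nu(g)^{-1}g\,x\pmod{J^2}.$$
As $\delta\bar t^{-1}\nu(g)^{-1}g$ is a unit of $\O$, the class of $x$ lies in $I$. These elements $x$ span $M$, so $I=J/J^2$.
\end{proof}

\subsection{The residually full case}

\begin{lemma}\label{L6}
Assume that $R$ is local and that $\bar\rho_\sigma(\Gamma)=G(q)$ for some $\sigma$. Then $\O\simeq M_2(R)$ and $\Gamma'=S\simeq\SL_2(R)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$. All the $\bar\rho_\sigma$ are Frobenius twists of each other, as their traces factor through $R/\mathfrak m=\F_q$. So their common kernel is a pro-$p$ group. By the Schur--Zassenhaus theorem, the monomial subgroup of $G(q)$ lifts to $\Gamma$.

Let $d$ and $w$ be the lifts of $\mathrm{diag}(\omega,1)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The element $e:=(d-1)/(\omega-1)$ of $\O$ is an idempotent of reduced trace $1$. We also have $wdw^{-1}=\bar d$ and $\nu(w)=1$. So we can identify $D$ with $M_2(E)$ in such a way that $d=\mathrm{diag}(\omega,1)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\O$ contains the matrix units, and thus $\O=M_2(R)$. The reduction of $\Gamma$ modulo $\mathfrak m$ is $G(q)$, and $\Gamma$ contains the group $T$ of Teichm\"uller lifts of the diagonal elements of $G(q)$.

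Write $u^+(b)$ and $u^-(b)$ for the upper and lower elementary matrices. Let $\Gamma_1\subset\Gamma$ be the inverse image of the subgroup of $G(q)$ generated by $d$ and $u^+(\F_q)$. It is generated by the admissible element $d$ and a pro-$p$ group, and Lemma \ref{L5} applies to it. Its span contains $e$ and is stable under the involution. So the span has the form
$$\begin{pmatrix}\mathfrak a&\mathfrak b\\\mathfrak c&\mathfrak a\end{pmatrix},$$
where $\mathfrak a$ is a subring of $R$ and $\mathfrak b$, $\mathfrak c$ are $\mathfrak a$-submodules of $R$. By Lemma \ref{L5}, $\Gamma_1$ contains $u^+(\mathfrak b)$ and $u^-(\mathfrak c)$. Conjugating by $w$, we get $u^-(\mathfrak b)\subset\Gamma$ and $\mathfrak c\subset\mathfrak b$.

The module $\mathfrak b$ maps onto $\F_q$. The ring $R':=\{r\in R\mid r\mathfrak b\subset\mathfrak b\}$ contains $\mathfrak a$. As $T$ normalizes $\Gamma_1$, it contains the squares of the Teichm\"uller lifts, and therefore all of $W(\F_q)$.

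Let $c\in\mathfrak b$ be a unit of $R$, and choose $b\in\mathfrak b$ with $bc\equiv1\bmod\mathfrak m$. The element
$$u^+(b)u^-(-c)u^+(b)w^{-1}=\begin{pmatrix}b(2-bc)&bc-1\\1-bc&c\end{pmatrix}$$
of $\Gamma$ is diagonal modulo $\mathfrak m$. So it lies in $T\Gamma_1$, and $c\in R'$. Such units $c$ span $\mathfrak b$. Hence $\mathfrak b$ is an ideal of $R'$ that contains a unit, i.e., $\mathfrak b=R'$.

The group $\Gamma$ is generated by $\Gamma_1$, $T$, and $w$, all of which lie in $M_2(R')$. Thus $R=R'=\mathfrak b$. So $\Gamma$ contains $u^\pm(R)$, hence the perfect group $\SL_2(R)=S$ that they generate.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The ring $R$ is a product of local rings. As it is spanned by traces, its maximal ideals correspond bijectively to the $\bar\rho_\sigma$ taken up to isomorphism and Frobenius twist. Group together the factors with $\bar\rho_\sigma$ reducible. By Lemmas \ref{L4} to \ref{L6} we get
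$$S=S^{(0)}\times\SL_2(R_1)\times\cdots\times\SL_2(R_r),$$
where $S^{(0)}$ is a pro-$p$ group, $R_i$ is local with residue field $\F_{q_i}$, and $\Gamma'$ maps onto each factor.

Suppose that $\Gamma'\neq S$. Let $j\ge1$ be minimal such that $\Gamma'$ does not map onto the product of the factors of index at most $j$. By Goursat's lemma, $\SL_2(R_j)$ and the product of the preceding factors have a common non-trivial quotient, compatibly with conjugation by $\Gamma$. The group $\SL_2(R_j)$ is perfect and is an extension of $\PSL_2(\F_{q_j})$ by a prosolvable group. So its only simple quotient is $\PSL_2(\F_{q_j})$. We get a $\Gamma$-equivariant isomorphism $\PSL_2(\F_{q_i})\simeq\PSL_2(\F_{q_j})$ for some $1\le i<j$.

Thus $q_i=q_j$, and the isomorphism is the composite of a field automorphism and of a conjugation. So there are Frobenius twists $\bar\rho_i$ and $\bar\rho_j$ of the two residual representations such that $\bar\rho_j\simeq\chi\otimes\bar\rho_i$ for a character $\chi$. Their determinants are equal, so $\chi^2=1$. Hence $\chi$ is trivial on pro-$p$ subgroups. It is trivial on admissible elements, because by Lemma \ref{L1} (b) the set $\mathcal R$ does not contain both $\lambda$ and $-\lambda$. As $\Gamma$ is inertial, $\chi=1$. Then $i$ and $j$ correspond to the same maximal ideal of $R$, a contradiction. So $\Gamma'=S$.\hfill$\square$

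\end{document}
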